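\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pe}{\mathrm{Pe}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Arrest of coarsening by a random flow]{Arrest of coarsening for the Cahn-Hilliard equation with a random background flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K91, 76F25, 37H15}
\keywords{Cahn-Hilliard, coarsening, mixing, random shear flows, homogenization}

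\begin{abstract}
We study the Cahn-Hilliard equation on the two- or three-dimensional torus, advected by a random incompressible flow. Chaotic stirring has been predicted to stop the growth of domains at a size of order $\Pe^{-1/3}$, where $\Pe$ is the P\'eclet number. We prove this prediction as an upper bound on the domain size, for all initial data and uniformly in the interface width $\eps$. Almost surely, the interfacial energy is at least of order $\min\{\Pe^{1/3},\eps^{-1}\}$ for a positive fraction of the time. The result applies to alternating shear flows with random phases and to velocities solving the two-dimensional stochastic Navier-Stokes equations. For bounded flows we also show that every solution homogenizes once $\Pe\gtrsim\eps^{-3}$. For random linear shears, both the exponent $1/3$ and the threshold $\eps^{-3}$ are shown to be sharp.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

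\subsection{The model and prior results}
This paper is about the size of the domains that a phase-separating mixture can form while it is being stirred. We work on the unit torus $\TT^d$, $d=2,3$, with the advective Cahn-Hilliard equation
\begin{equation}\label{eq:ACHE}
 \partial_t c+u\cdot\nabla c=\kappa\Delta w,\qquad w=\frac{c^3-c}{\eps}-\eps\Delta c .
\end{equation}
Here $c$ is the concentration, $w$ is the chemical potential, $u$ is a prescribed divergence-free velocity, and $\eps$ is the width of the interfaces. Time is measured in units set by the flow, so the strength of the stirring is given by the \emph{P\'eclet number} $\Pe=1/\kappa$. The parameters used in \cite{FFMX} are $\mu=\eps^2$ and $\nu=\kappa/\eps$. The spatial mean $m$ of $c$ is conserved. The free energy is
\begin{equation}\label{eq:E}
 E[c]=\int \frac{\eps}{2}|\nabla c|^2+\frac{(c^2-1)^2}{4\eps}\,dx .
\end{equation}
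For small $\eps$, it approximates a multiple of the area of the interface between the phases $c=\pm1$ \cite{Mod87}. For this reason $1/E$ is a standard measure of the domain size.

When $u=0$ the energy decreases, and domains are expected to grow like $(\kappa t)^{1/3}$. Kohn and Otto \cite{KO02} proved one side of this law, in the form of a time-averaged lower bound on $E$ that holds uniformly in $\eps$. The other side cannot hold for all data, because of steady states with fine structure.

Stirring competes with this growth. A domain of size $\ell$ relaxes in a time $\ell^3/\kappa$, while a chaotic flow pulls it apart in a time of order one. Coarsening should therefore stop when
\begin{equation}\label{eq:law}
 \ell\sim\Pe^{-1/3}.
\end{equation}
Berthier, Barrat and Kurchan \cite{BBK01} proposed this law and tested it numerically. \'O~N\'araigh and Thiffeault \cite{ONT07} studied it for alternating sine flows with random phases, and found that still stronger stirring destroys the domains and homogenizes the mixture (see also \cite{OSN15}). Comparing \eqref{eq:law} with the interface width suggests that this happens at $\Pe\sim\eps^{-3}$.

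The rigorous results rely on enhanced dissipation. Feng, Feng, Iyer and Thiffeault \cite{FFIT} proved homogenization when the dissipation time of the flow is below a threshold that depends on the parameters and on the size of the data. For a steady shear flow and well-prepared data, Feng, Feng, Mazzucato and Xu \cite{FFMX} proved that the solution becomes one-dimensional, and they asked how the intensity of the flow determines the scale of the resulting pattern. A three-dimensional analogue is given in \cite{FFHMQ}. In all of these works $\eps$ is fixed, and $\Pe$ is taken large depending on $\eps$. They do not reach the regime $1\ll\Pe\ll\eps^{-3}$ of \eqref{eq:law}, in which the flow acts on well-formed domains with thin interfaces. To our knowledge, no bound of the form \eqref{eq:law} has been proved for any flow.

We prove the Kohn-Otto side of \eqref{eq:law} for a large class of random flows, and we locate the threshold for homogenization. As in \cite{CKRZ}, we compare the solution with its pure transport. The property of the flow that we use is decay, on average, of a negative Sobolev norm \emph{with no loss of derivatives}. This property was established for the Kraichnan model in \cite{CZDG}, and for general random diffeomorphisms by Bedrossian, Flynn and Punshon-Smith \cite{BFPS}. For alternating shears we refer also to \cite{BCZG,BC26}.

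\subsection{Main results}
For a mean-zero function $g$ on a flat torus we write $\|g\|_r=\|(-\Delta)^{r/2}g\|_{L^2}$. We denote by $S_{t,t'}$ the solution operator of $\partial_tg+u\cdot\nabla g=0$ from time $t'$ to time $t$. The velocity $u$ is random, and almost surely belongs to $L^\infty_{\rm loc}([0,\infty);W^{1,\infty})$. We fix a filtration $(\cG_n)_{n\ge0}$ such that $u|_{[0,n)}$ is $\cG_n$-measurable. We use the following two hypotheses, the second of which implies the first.

\begin{enumerate}[leftmargin=3.2em]
\item[\bf (M)] There are $s\in(0,1)$, $\gamma>0$, and a stationary mixing sequence $(K_n,L_n)$ with $\EE\log K_0+\EE L_0^2<\infty$, such that $K_n\ge1$ is $\cG_n$-measurable, $\int_n^{n+1}\|\nabla u\|_{L^\infty}dt\le L_n$, and
\[
 \EE\big[\|S_{n+j,n}\,g\|_{-s}\,\big|\,\cG_n\big]\le K_ne^{-\gamma j}\|g\|_{-s}
\]
for all integers $n,j\ge0$ and all mean-zero $g\in L^2$.
\item[\bf (Mb)] There are constants $s\in(0,1)$, $\gamma>0$ and $K,L\ge1$ such that $\|\nabla u\|_{L^\infty}\le L$ and, for the same $n,j,g$,
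\[
 \EE\big[\|S_{n+j,n}\,g\|_{-s}^2\,\big|\,\cG_n\big]\le K^2e^{-2\gamma j}\|g\|_{-s}^2 .
\]
\end{enumerate}
By approximation with simple functions, both inequalities extend to $\cG_n$-measurable $g$. We have three classes of flows in mind.

\begin{enumerate}[leftmargin=3.2em]
\item[\bf (F1)] \emph{Renewing flows.} The fields $u(n+\cdot)|_{[0,1)}$ are independent, identically distributed, and bounded in $C^1(\TT^d)$ by a constant. Their law is invariant under spatial translations. The time-one map $\Phi$ is \emph{irreducible}: there is no subspace $\{0\}\ne\mathcal V\subsetneq\RR^d$ such that, almost surely, $D\Phi(x)\mathcal V=\mathcal V$ for all $x$.
\item[\bf (F2)] \emph{Random linear shears.} Here $d=2$ and $u(t,x)=B_nx$ for $t\in[n,n+1)$. The $B_n$ are independent and uniformly distributed among the four matrices $\pm\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $\pm\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. We impose the usual Lees-Edwards conditions \cite{LE72}: $c(t)$ lives on the torus $\RR^2/(I+(t-n)B_n)\ZZ^2$, which is $\TT^2$ at integer times.
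\item[\bf (F3)] \emph{Navier-Stokes flows.} Here $u$ is the stationary solution of the Navier-Stokes equations on $\TT^2$, with the nondegenerate white-in-time forcing of \cite{BBPS,BFPS}.
\end{enumerate}

For (F3), the main theorem of \cite{BFPS} gives $s$ and $\gamma$ such that $\EE_{u_0}\|S_{j,0}g\|_{-s}\le CV(u_0)e^{-\gamma j}\|g\|_{-s}$, where $V$ is a Lyapunov function for the velocity. The velocity process is mixing, and $V$ and $\|\nabla u\|_{L^\infty}^2$ are integrable under its stationary law \cite{BBPS}. Thus (M) holds with $K_n=CV(u(n))$. For the other two classes we prove the following.

\begin{prop}\label{prop:flows}
The flows {\rm (F1)} and {\rm (F2)} satisfy {\rm (Mb)}.
\end{prop}

Initial data are deterministic and belong to $H^2$, and we write $E(t)=E[c(t)]$. Our main theorem is the following.

\begin{thm}[Arrest of coarsening]\label{thm:main}
Assume {\rm (M)} and let $|m|<1$. There is $\delta>0$, depending only on $m$ and on the law of the flow, with the following property. Let $\eps,\kappa\in(0,1]$, and let $c$ solve \eqref{eq:ACHE} with any datum $c_0$ of mean $m$. Set
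\[
 \ell=\max\{\kappa^{1/3},\eps\},\qquad \mathcal T=\{t\ge0:\ E(t)\ge\delta/\ell\}.
\]
Then, almost surely,
\begin{equation}\label{eq:main}
 \liminf_{T\to\infty}\frac{|\mathcal T\cap[0,T]|}{T}\ge\delta,
\end{equation}
and in particular
\[
 \liminf_{T\to\infty}\frac1T\int_0^TE(t)\,dt\ge\delta^2\min\{\Pe^{1/3},\eps^{-1}\}.
\]
Moreover, $\EE|\mathcal T\cap[0,T]|\ge\delta T$ as soon as $T\ge\delta^{-1}\log\big(2(1+E[c_0])/\ell\big)$.
\end{thm}

Our second result shows that domains disappear altogether when $\Pe^{-1/3}$ is sufficiently far below the interface width.

\begin{thm}[Homogenization]\label{thm:hom}
Assume {\rm (Mb)}. There is $\eta_0>0$, depending only on $s,\gamma,K,L$, with the following property. If $0<\kappa\le\eta_0\eps^3$, then there is $\gamma'>0$ such that every solution of \eqref{eq:ACHE}, with any mean $m\in\RR$, satisfies
\[
 \EE\|c(t)-m\|_{H^1}^2\le C(c_0,\eps,\kappa)\,e^{-\gamma't}.
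\]
Moreover, $c(t)\to m$ in $H^1$ exponentially fast, almost surely.
\end{thm}

Our third result shows that the powers in both theorems are optimal.

\begin{thm}[Sharpness]\label{thm:sharp}
Let $u$ be the flow {\rm (F2)} and let $|m|<1$. There are constants $A_1,A_2$, depending only on $m$, with the following property. If $A_1\eps^3\le\kappa\le1$, then there is a smooth datum $c_0$ of mean $m$ such that, for every realization of the flow and all $t\ge0$,
\[
 E(t)\le A_2\,\Pe^{1/3},\qquad \|c(t)-m\|_{L^2}^2\ge\tfrac12(1-m^2).
\]
\end{thm}

\begin{rem}
We add some comments on the scope of these results.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item The class (F1) contains the flows simulated in \cite{ONT07}. Let $v\in C^1(\TT)$ be nonconstant. Take $u=(v(x_2+\theta_n),0)$ on $[n,n+\frac12)$ and $u=(0,v(x_1+\theta_n'))$ on $[n+\frac12,n+1)$, with independent uniform phases. The support of the law of $D\Phi(0)$ contains nontrivial upper and lower triangular unipotent matrices, and these have no common invariant line. No condition on the size of $v$ or on its critical points is needed.

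\item In two dimensions, shears in a fixed direction are the only obstruction to irreducibility. Suppose that $D\Phi(x)$ preserves a line $\RR e$ for all $x$. In coordinates adapted to $e$, we have $\Phi=(\Phi_1(x_1,x_2),\Phi_2(x_2))$ with $\partial_1\Phi_1\,\Phi_2'=1$. Since $\Phi-\mathrm{id}$ is bounded, both factors equal one. Hence $\Phi$ is a shear along $e$ followed by a translation. For the flows $(v(x_2),0)$ of \cite{FFMX} the conclusion of Theorem \ref{thm:main} is indeed false, because a single flat stripe is a steady state with energy of order one for every $\Pe$. The number of stripes that such a flow produces from typical data is not determined here.

\item For (F2), the three theorems determine both scales up to constants. The least long-time average of the energy that a solution can have is comparable to $\min\{\Pe^{1/3},\eps^{-1}\}$. All solutions homogenize if $\Pe\gg\eps^{-3}$, and some do not if $\Pe\ll\eps^{-3}$. In the notation of \cite{FFMX}, the length is $\nu^{1/3}\mu^{1/6}$ and the threshold is $\nu\sim\mu$.

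\item Like the Kohn-Otto bound, Theorem \ref{thm:main} is one-sided. The reverse inequality fails for some data, for instance for $c\equiv m$. We do not prove it for typical data, and we prove sharpness only for (F2).
\end{enumerate}
\end{rem}

Section \ref{sec:prelim} collects the deterministic estimates, and Section \ref{sec:mix} proves Proposition \ref{prop:flows}. Theorems \ref{thm:main}, \ref{thm:hom} and \ref{thm:sharp} are proved in Sections \ref{sec:arrest}, \ref{sec:hom} and \ref{sec:sharp}, which are independent of one another. Constants denoted by $C$ never depend on $\eps$, $\kappa$ or $c_0$, unless this is indicated.

\section{Preliminaries}\label{sec:prelim}

For $c_0\in H^2$, equation \eqref{eq:ACHE} has a unique global solution
\[
 c\in L^2_{\rm loc}([0,\infty);H^4)\cap H^1_{\rm loc}([0,\infty);L^2).
\]
This follows from the energy estimate below and a standard Galerkin argument; see \cite{FFIT}. The solution on $[0,n]$ is $\cG_n$-measurable. For (F2), the change of variables $x=(I+(t-n)B_n)y$ gives an equation on $\TT^2$ with uniformly elliptic coefficients that depend only on time, and the same theory applies. In that case the norms at time $t$ are taken on the torus at time $t$. These tori have unit area and uniformly bounded Poincar\'e constants, and the flow maps are volume-preserving diffeomorphisms between them. Everything below therefore covers (F2) as well.

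Throughout, $f=c-m$. Since $u$ is divergence free,
\begin{equation}\label{eq:energy}
 \frac{dE}{dt}+\kappa\|\nabla w\|_{L^2}^2=-\eps\int\nabla c\cdot(\nabla u)\nabla c\,dx\le\|\nabla u\|_{L^\infty}\,\eps\|\nabla c\|_{L^2}^2\le2\|\nabla u\|_{L^\infty}E .
\end{equation}
We first estimate the distance between the solution and its pure transport.

\begin{lem}\label{lem:transport}
Let $t'\le t$ and $\Lambda\ge\int_{t'}^t\|\nabla u\|_{L^\infty}$. Then
\begin{gather}
 e^{-\alpha\Lambda}\|g\|_{-\alpha}\le\|S_{t,t'}g\|_{-\alpha}\le e^{\alpha\Lambda}\|g\|_{-\alpha},\qquad 0\le\alpha\le1,\label{eq:Sbound}\\
 E(t)+\kappa\int_{t'}^t\|\nabla w\|_{L^2}^2\le e^{2\Lambda}E(t').\label{eq:gronwall}
\end{gather}
Moreover, for $0<s<1$ the remainder $r=f(t)-S_{t,t'}f(t')$ satisfies
\begin{equation}\label{eq:remainder}
 \|r\|_{-s}\le\Big(e^{2\Lambda}(t-t')\,\kappa^2\int_{t'}^t\|\nabla w\|_{L^2}^2\Big)^{s/2}\big(\|f(t)\|_0+\|f(t')\|_0\big)^{1-s}.
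\end{equation}
\end{lem}

\begin{proof}
The flow map and its inverse preserve volume and have Lipschitz constants at most $e^\Lambda$. Hence $S_{t,t'}$ and its inverse are unitary on $L^2$ and have norm at most $e^\Lambda$ for $\|\cdot\|_1$. Duality and interpolation give \eqref{eq:Sbound}. Estimate \eqref{eq:gronwall} follows from \eqref{eq:energy} and Gr\"onwall's lemma. By Duhamel's formula, $r=\kappa\int_{t'}^tS_{t,t''}\Delta w(t'')\,dt''$, so that $\|r\|_{-1}\le e^\Lambda\kappa\int_{t'}^t\|\nabla w\|_{L^2}$. Also $\|r\|_0\le\|f(t)\|_0+\|f(t')\|_0$. We conclude by the Cauchy-Schwarz inequality and $\|r\|_{-s}\le\|r\|_{-1}^s\|r\|_0^{1-s}$.
\end{proof}

Next we record that a state of low energy cannot be well mixed. This is a version of the interpolation inequality of \cite{KO02}. Since $\|f\|_0^2=\int c^2-m^2$ and $\|c^2-1\|_{L^2}^2\le4\eps E$, we have
\begin{equation}\label{eq:variance}
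 \big|\,\|f\|_0^2-(1-m^2)\big|\le2(\eps E)^{1/2}.
\end{equation}

\begin{lem}\label{lem:interp}
Let $|m|<1$. There is $b=b(m,d)\in(0,1]$ such that, for all $s\in(0,1)$, all $\ell\ge\eps$ and all $c\in H^1(\TT^d)$ of mean $m$,
\[
 \ell^{-s}\|c-m\|_{-s}+\ell E[c]\ge b .
\]
\end{lem}

\begin{proof}
Let $\phi(z)=\int_0^z|1-y^2|\,dy$. Young's inequality gives $\int|\nabla\phi(c)|\le\sqrt2\,E$. Since $|1-y^2|\ge\dist(y,\{\pm1\})$, we have $|z-z'|^2\le8|\phi(z)-\phi(z')|$. Therefore
\[
 \|f(\cdot+h)-f\|_0^2\le12|h|E\qquad\text{for all }h\in\RR^d.
\]
We average over a centered Gaussian $h$ with covariance $2\ell^2I$ and obtain
\[
 \sum_k\big(1-e^{-\ell^2|2\pi k|^2}\big)|\hat f(k)|^2\le C\ell E .
\]
As $e^{-y}\le y^{-s}$ for $y>0$, this gives $\|f\|_0^2\le\ell^{-2s}\|f\|_{-s}^2+C\ell E$. By \eqref{eq:variance},
\[
 1-m^2\le\ell^{-2s}\|f\|_{-s}^2+C\ell E+2(\ell E)^{1/2},
\]
and the lemma follows.
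\end{proof}

\section{Uniform bounds for $\EE\|S_{n,0}g\|_{-s}^2$}\label{sec:mix}

In this section we prove Proposition \ref{prop:flows}. Estimates of this kind for flows such as alternating shears are contained in \cite{BFPS,BC26}. We give a proof because we need a version that assumes only irreducibility and that includes (F2). It uses the classical fact that, for a statistically homogeneous flow, the mean power spectrum obeys a closed equation. We also use Furstenberg's theorem, in the following form (\cite{Fur63} and \cite[Part A, Chapter III]{BL85}).

\begin{thm}\label{thm:furst}
Let $A_1,A_2,\dots$ be bounded i.i.d.\ matrices in $SL_d(\RR)$. Suppose that the closed group generated by the support of their law is not compact and preserves no finite union of nonzero proper subspaces. Then there is $\lambda>0$ such that $\frac1n\EE\log|A_n\cdots A_1e|\to\lambda$, uniformly in unit vectors $e$.
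\end{thm}

Let $L$ be a bound for $\|\nabla u\|_{L^\infty}$, and let $\Phi^n$ be the flow map from time $0$ to time $n$. In both (F1) and (F2), the law of $D\Phi(x)$ does not depend on $x$. By independence, $D\Phi^n(x)^{-T}$ then has, for every $x$, the law of a product $\Pi_n=A_n\cdots A_1$ of i.i.d.\ copies of $D\Phi(0)^{-T}$.

\begin{lem}\label{lem:lyap}
Theorem \ref{thm:furst} applies to $\Pi_n$. Moreover, there are $n_0\ge1$ and $s\in(0,\frac12)$ such that $\EE|\Pi_{n_0}e|^{-2s}\le1-s$ for all unit vectors $e$.
\end{lem}

\begin{proof}
The hypotheses of Theorem \ref{thm:furst} are invariant under $A\mapsto A^{-T}$. So it suffices to check them for the closed group $\Gamma$ generated by the support of the law of $D\Phi(0)$. For (F2), $\Gamma=SL_2(\ZZ)$ and they are clear.

Consider (F1). By homogeneity and continuity, almost surely $D\Phi(x)\in\Gamma$ for all $x$. Since $\Phi-\mathrm{id}$ is periodic,
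\begin{equation}\label{eq:meanI}
 \int_{\TT^d}D\Phi(x)\,dx=I .
\end{equation}
Suppose that $\Gamma$ preserves a finite union of nonzero proper subspaces, and let $\mathcal V$ be one of them of maximal dimension. Then $D\Phi(x)\mathcal V$ takes finitely many values, so by continuity it does not depend on $x$. By \eqref{eq:meanI} it equals $\mathcal V$, which contradicts irreducibility. Suppose instead that $\Gamma$ is compact. Then it preserves a Euclidean norm, and \eqref{eq:meanI} together with strict convexity gives $D\Phi\equiv I$. This again contradicts irreducibility.

Now choose $n_0$ such that $\EE\log|\Pi_{n_0}e|\ge1$ for all unit $e$. Since $\big|\log|\Pi_{n_0}e|\big|\le Ln_0$, we have $\EE|\Pi_{n_0}e|^{-2s}\le1-2s+Cs^2$, which is at most $1-s$ for small $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flows}]
We take $\cG_n$ to be generated by $u|_{[0,n)}$. By independence it suffices to estimate $\EE\|S_{n,0}g\|_{-s}^2$. Let $e_k(x)=e^{2\pi ik\cdot x}$ for $k\in\ZZ^d\setminus\{0\}$, and set
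\[
 U_{k'k}=\langle S_{1,0}e_k,e_{k'}\rangle,\qquad p(k,k')=\EE|U_{k'k}|^2 .
\]
Since $S_{1,0}$ is unitary on mean-zero functions, $p$ is doubly stochastic. We claim that $\EE\,U_{k'k}\overline{U_{k'l}}=0$ for $k\ne l$. In (F1), translating the flow multiplies this quantity by a nontrivial character, and does not change the law. In (F2), $S_{1,0}$ permutes the $e_k$. By the claim and independence,
\[
 \EE\big|\widehat{S_{n,0}g}(k')\big|^2=\sum_k|\hat g(k)|^2p^n(k,k').
\]
Let $\varphi(k)=|k|^{-2s}$, with $s$ as in Lemma \ref{lem:lyap}. It remains to prove that
\begin{equation}\label{eq:goal}
 p^n\varphi\le K^2e^{-2\gamma n}\varphi .
\end{equation}
We write $P=p^{n_0}$.

\emph{Step 1: large frequencies.} Let $|k|\to\infty$ with $k/|k|\to e$, and let $k'$ have law $P(k,\cdot)$. With $\Psi=(\Phi^{n_0})^{-1}$, Parseval's identity and dominated convergence give, for each $h\in\RR^d$,
\[
 \EE\,e^{2\pi ih\cdot k'/|k|}=\EE\int e^{2\pi ik\cdot(\Psi(x+h/|k|)-\Psi(x))}dx\longrightarrow\EE\,e^{2\pi ih\cdot\Pi_{n_0}e}.
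\]
Thus $k'/|k|$ converges in law to $\Pi_{n_0}e$. By \eqref{eq:Sbound} with $\alpha=1$, we have $\EE(|k|/|k'|)^2\le e^{2Ln_0}$, so the variables $(|k|/|k'|)^{2s}$ are uniformly integrable. Lemma \ref{lem:lyap} now gives $\limsup_{|k|\to\infty}P\varphi/\varphi\le1-s$. Hence there is a finite set $Z$ such that
\begin{equation}\label{eq:drift}
 P\varphi\le\theta\varphi\quad\text{outside }Z,\qquad\theta=1-s/2 .
\end{equation}

\emph{Step 2: fixed frequencies.} For each $k$, Theorem \ref{thm:furst} gives
\[
 \sum_{k'}p^n(k,k')|k'|^2=(2\pi)^{-2}\,\EE\|S_{n,0}e_k\|_1^2=\EE|\Pi_nk|^2\to\infty .
\]
So the chain $p$ has no finite closed class. Since counting measure is invariant, any positive recurrent class would be finite. Therefore no state is positive recurrent, and $p^n(k,k')\to0$ for all $k,k'$. As $\varphi$ vanishes at infinity, it follows that $a_n:=\max_ZP^n\varphi/\varphi\to0$.

\emph{Step 3: conclusion.} Let $(k_j)$ be the chain with kernel $P$ started at $k$, and let $\iota\ge0$ be its first entrance time into $Z$. By \eqref{eq:drift} and induction, $\EE[\varphi(k_j);\iota\ge j]\le\theta^j\varphi(k)$. Decomposing according to the value of $\iota$, we get
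\[
 P^N\varphi(k)\le\Big(\theta^N+\sum_{j=0}^{N-1}\theta^ja_{N-j}\Big)\varphi(k).
\]
The bracket tends to zero, so $P^N\varphi\le\varphi/2$ for some $N$. Since also $p\varphi\le e^{2sL}\varphi$ by \eqref{eq:Sbound}, iteration gives \eqref{eq:goal}.
\end{proof}

\section{Arrest estimates}\label{sec:arrest}

In this section we prove Theorem \ref{thm:main}. The idea is as follows. While $E\ll1/\ell$, the diffusive flux is too weak to affect the $\|\cdot\|_{-s}$ norm, and so the flow contracts that norm. By Lemma \ref{lem:interp}, this contraction cannot go on indefinitely.

Fix an integer $\tau\ge1$ with $\gamma\tau\ge\EE\log K_0+3$. Set $t_n=n\tau$ and
\[
 \Lambda_n=\sum_{j=t_n}^{t_{n+1}-1}L_j,\qquad h_n=\ell E(t_n),\qquad Y_n=\ell^{-s}\|f(t_n)\|_{-s}+h_n,
\]
\[
 \xi_n=\frac{\|S_{t_{n+1},t_n}f(t_n)\|_{-s}}{\|f(t_n)\|_{-s}} .
\]
If $f(t_n)=0$, we define $\xi_n$ using a fixed nonzero mean-zero function instead. By Lemma \ref{lem:interp}, estimate \eqref{eq:Sbound}, and (M) with Jensen's inequality,
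\begin{equation}\label{eq:three}
 Y_n\ge b,\qquad|\log\xi_n|\le\Lambda_n,\qquad\EE[\log\xi_n\,|\,\cG_{t_n}]\le\log K_{t_n}-\gamma\tau .
\end{equation}
The key estimate holds for each realization of the flow.

\begin{lem}\label{lem:key}
There is $C_1=C_1(m,d,\tau)$ such that, for all $n\ge0$,
\[
 Y_{n+1}\le\xi_nY_n\Big(1+C_1e^{3\Lambda_n}\min\{h_n,1\}^{s/2}\Big).
\]
\end{lem}

\begin{proof}
By \eqref{eq:gronwall} and $\kappa\le\ell^3$,
\[
 h_{n+1}\le e^{2\Lambda_n}h_n,\qquad\kappa^2\int_{t_n}^{t_{n+1}}\|\nabla w\|_{L^2}^2\le e^{2\Lambda_n}\frac{\kappa h_n}{\ell}\le e^{2\Lambda_n}\ell^2h_n .
\]
By \eqref{eq:variance} and $\eps\le\ell$,
\[
 \|f(t_n)\|_0+\|f(t_{n+1})\|_0\le3e^{\Lambda_n/2}(1+h_n)^{1/4}.
\]
We insert these bounds into \eqref{eq:remainder}. The remainder $r_n=f(t_{n+1})-S_{t_{n+1},t_n}f(t_n)$ then satisfies
\[
 \ell^{-s}\|r_n\|_{-s}\le3\sqrt\tau\,e^{2\Lambda_n}h_n^{s/2}(1+h_n)^{1/4}\le6\sqrt\tau\,e^{2\Lambda_n}\big(h_n^{s/2}+h_n\big).
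\]
Consequently
\[
 Y_{n+1}\le\xi_nY_n+7\sqrt\tau\,e^{2\Lambda_n}\big(h_n^{s/2}+h_n\big).
\]
Since $Y_n\ge\max\{b,h_n\}$, we have $h_n^{s/2}+h_n\le2b^{-1}\min\{h_n,1\}^{s/2}Y_n$. Since also $1\le e^{\Lambda_n}\xi_n$, the lemma holds with $C_1=14\sqrt\tau/b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\ge1$, let $I_n=1$ if $[t_{n-1},t_n]\subset\mathcal T$, and $I_n=0$ otherwise. If $I_n=0$, then $h_n\le e^{2\Lambda_{n-1}}\delta$ by \eqref{eq:gronwall}. In that case the logarithm of the bracket in Lemma \ref{lem:key} is at most
\[
 \alpha_n:=\log\big(1+C_1e^{3\Lambda_n+\Lambda_{n-1}}\delta^{s/2}\big).
\]
If $I_n=1$, then for any $R>0$ this logarithm is at most $C_2+\beta_n$, where
\[
 C_2:=\log(1+C_1)+3R,\qquad\beta_n:=3\Lambda_n\mathbf 1_{\{\Lambda_n>R\}} .
\]
By dominated convergence we can fix $R$ and $\delta$, depending only on $m$ and on the flow, so that $\EE\alpha_n\le1$ and $\EE\beta_n\le1$. Set
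\[
 M_n=\log\xi_n-\EE[\log\xi_n\,|\,\cG_{t_n}],\qquad\omega_n=\log K_{t_n}-\gamma\tau+\alpha_n+\beta_n .
\]
By \eqref{eq:three}, the $M_n$ are martingale differences that are bounded in $L^2$. The sequence $\omega_n$ is stationary and ergodic, and $\EE\omega_n\le-1$ by the choice of $\tau$. Lemma \ref{lem:key} and \eqref{eq:three} give
\begin{equation}\label{eq:increment}
 \log Y_{n+1}-\log Y_n\le M_n+\omega_n+C_2I_n,\qquad n\ge1 .
\end{equation}

By \eqref{eq:variance}, $Y_0\le C(1+E[c_0])/\ell$. By Lemma \ref{lem:key}, $\log Y_1\le\log Y_0+4\Lambda_0+C$. We sum \eqref{eq:increment} and use $Y_{N+1}\ge b$ to obtain
\begin{equation}\label{eq:sum}
 C_2\sum_{n=1}^NI_n\ge-\sum_{n=1}^N(M_n+\omega_n)-4\Lambda_0-C-\log\frac{1+E[c_0]}{\ell}.
\end{equation}
The strong law for martingales and Birkhoff's theorem now give
\[
 \liminf_{N\to\infty}\frac1N\sum_{n=1}^NI_n\ge\frac1{C_2}\qquad\text{almost surely.}
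\]
Taking expectations in \eqref{eq:sum} instead, we get $\sum_{n\le N}\EE I_n\ge N/(2C_2)$ whenever $N\ge C\log(2(1+E[c_0])/\ell)$. Finally, $|\mathcal T\cap[0,t_N]|\ge\tau\sum_{n\le N}I_n$, and decreasing $\delta$ only enlarges $\mathcal T$. Both assertions of the theorem follow.
\end{proof}

\section{Homogenization estimates}\label{sec:hom}

In this section we prove Theorem \ref{thm:hom}. Let $\eta=\kappa/\eps^3\le1$, and define
\[
 q=\|f\|_0^2,\qquad g=\eps^2\|f\|_1^2,\qquad D=\eps\kappa\|\nabla w\|_{L^2}^2,\qquad F=\frac g2+\int G(f)\,dx,
\]
where $G(f)=\frac14\big((m+f)^4-m^4-4m^3f\big)$. The function $G$ is convex and nonnegative, and $\eps(E[c]-E[m])=F-q/2$. We will control the cubic term only through the energy. This is why the threshold does not depend on the data.

Testing \eqref{eq:ACHE} with $f$, and dropping the term $-3\kappa\eps^{-1}\int c^2|\nabla c|^2$, we find $q'\le2\eta(g-\eps^4\|f\|_2^2)$. Since $2g\le q+\eps^4\|f\|_2^2$, this and \eqref{eq:energy} give
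\begin{equation}\label{eq:qF}
 q'\le2\eta(q-g),\qquad(F-q/2)'+D\le Lg .
\end{equation}
By Poincar\'e's inequality, $q\le C\eps^{-2}F$. In particular,
\begin{equation}\label{eq:growth}
 q'\le2q,\qquad F'\le C(\eps)F .
\end{equation}

\begin{lem}\label{lem:integrable}
There is $\eta_0>0$, depending only on $s,\gamma,K,L$, such that for $\eta\le\eta_0$ and every integer $n\ge0$,
\[
 \EE\int_n^\infty F\,dt\le C(\eps,\kappa)\,\EE F(n).
\]
\end{lem}

\begin{proof}
The proof is the same for every $n$, so we take $n=0$. Fix an integer $\tau\geq1$ with $Ke^{-\gamma\tau}\le\frac12$, and let $t_j=j\tau$. For $N\ge1$ write $\langle\,\cdot\,\rangle=\EE\int_0^{t_N}\cdot\;dt$, and set $Q=\langle q\rangle$, which is finite by \eqref{eq:growth}. In this proof $C$ depends only on $s,\gamma,K,L$. The letter $J$ stands for any quantity $C(\eps,\kappa)\,\EE F(0)$ that is independent of $N$.

Let $q_j=\sup_{[t_j,t_{j+1}]}q$. By \eqref{eq:growth}, $q_j\le C\int_{t_{j-1}}^{t_j}q$ for $j\ge1$. Integrating the two inequalities in \eqref{eq:qF}, we therefore obtain
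\begin{equation}\label{eq:budget}
 \langle g\rangle\le Q+J,\qquad\sum_{j=0}^N\EE q_j\le CQ+J,\qquad\langle D\rangle\le CQ+J .
\end{equation}
Let $R_j=\sup_{t\in[t_j,t_{j+1}]}\|f(t)-S_{t,t_j}f(t_j)\|_{-s}$. Since $\kappa^2\|\nabla w\|_{L^2}^2=\eta\eps^2D$, estimate \eqref{eq:remainder} gives
\[
 R_j^2\le C\Big(\eta\eps^2\int_{t_j}^{t_{j+1}}D\Big)^sq_j^{1-s}.
\]
By H\"older's inequality and \eqref{eq:budget},
\[
 \sum_{j<N}\EE R_j^2\le C\eta^s\eps^{2s}Q+J .
\]
By (Mb) and the choice of $\tau$,
\[
 \EE\|f(t_{j+1})\|_{-s}^2\le\tfrac12\,\EE\|f(t_j)\|_{-s}^2+2\,\EE R_j^2 .
\]
We sum this over $j$ and use that $\|f(t)\|_{-s}\le C\|f(t_j)\|_{-s}+R_j$ on $[t_j,t_{j+1}]$. The result is
\begin{equation}\label{eq:negative}
 \big\langle\|f\|_{-s}^2\big\rangle\le C\eta^s\eps^{2s}Q+J .
\end{equation}
Splitting the Fourier series of $f$ at wave number $2/\eps$ gives $q\le4\eps^{-2s}\|f\|_{-s}^2+g/4$. Hence, by \eqref{eq:budget} and \eqref{eq:negative},
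\[
 Q\le\big(C\eta^s+\tfrac14\big)Q+J .
\]
We choose $\eta_0\le1$ so that $C\eta_0^s\le\frac14$. Then $Q\le J$, and so $\langle D\rangle\le J$.

Finally, $G(f)\le fG'(f)=f(c^3-m^3)$ by convexity. Therefore
\[
 F\le\eps\int wf\,dx+q\le C(\eps,\kappa)(D+q),
\]
and $\langle F\rangle\le J$. We conclude by letting $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Let $\Sigma_n=\sum_{j\ge n}\EE F(j)$. By Lemma \ref{lem:integrable} and \eqref{eq:growth}, there is $C'=C'(\eps,\kappa)>1$ such that $\Sigma_n\le C'\,\EE F(n)=C'(\Sigma_n-\Sigma_{n+1})$. Thus $\Sigma_{n+1}\le(1-1/C')\Sigma_n$. Using \eqref{eq:growth} once more, we see that $\EE\sup_{[n,n+1]}F$ decays exponentially, at a rate independent of $c_0$. Since $F$ controls $\|f\|_{H^1}^2$, this proves the first assertion. The second follows from the Borel-Cantelli lemma.
\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}

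In this section we prove Theorem \ref{thm:sharp}. We first show that a single droplet survives weak stirring forever, uniformly in $\eps$. We then rescale it into an array of droplets of size $\Pe^{-1/3}$.

By the symmetry $c\mapsto-c$ we may assume $m\le0$. Define $a$ by $\pi a^2=(1+m)/2$, so that $a<0.4$. Let $\mathcal X$ be the compact family of tori that occur in (F2). Every nonzero period of such a torus has length at least one, so disks of radius less than $\frac12$ are embedded. When the torus varies, we regard functions on it as periodic functions on $\RR^2$, and convergence is understood locally in $\RR^2$. We write $\chi_\Omega=2\cdot\mathbf 1_\Omega-1$ and
\[
 \dist(c)=\min_z\|c-\chi_{B_a(z)}\|_{L^1},\qquad\sigma=\frac{2\sqrt2}{3}.
\]
We fix a smooth vector field $\zeta_0$, supported in $B_{0.44}$, with $|\zeta_0|\le1$ and $\zeta_0=x/a$ on $\partial B_a$.

We need two results on the limit $\eps\to0$. The first is due to Modica \cite{Mod87}. A sequence with bounded energy has a subsequence that converges in $L^1$ to some $\chi_\Omega$, and $\sigma\Per(\Omega)\le\liminf E$. Conversely, for a disk $\Omega$, the energy $\sigma\Per(\Omega)$ is attained in the limit by smooth functions that have the same mean as $\chi_\Omega$ and converge to it. The second result is the planar case of a theorem of Tonegawa \cite{Ton05}.

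\begin{thm}\label{thm:ton}
Let $\eps_j\to0$, and let $c_j\in H^3$ be functions on a bounded planar domain, with chemical potentials $w_j$. Suppose that $E[c_j]$, $\|c_j\|_{L^\infty}$ and $\|w_j\|_{H^1}$ are bounded, that $c_j\to\chi_\Omega$ in $L^1$, and that $w_j\rightharpoonup w$ in $H^1$. Then, along a subsequence, the energy densities converge as Radon measures to $\sigma\|V\|$, where $V$ is an integral $1$-varifold. Its weight $\|V\|$ dominates the perimeter measure of $\Omega$, and
\[
 \sigma\int\dv_V\zeta\;d\|V\|=2\int_\Omega\dv(w\zeta)\,dx
\]
for all compactly supported $C^1$ vector fields $\zeta$.
\end{thm}

We begin with the local minimality of the disk.

\begin{lem}\label{lem:disk}
For every sufficiently small $\rho>0$ the following holds. If $\Omega\subset X\in\mathcal X$ satisfies $|\Omega|=\pi a^2$, $\dist(\chi_\Omega)\le\rho$ and $\Per(\Omega)\le2\pi a$, then $\Omega$ is a disk.
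\end{lem}

\begin{proof}
We may assume that the nearest disk is $B_a=B_a(0)$. Then
\[
 \Per(\Omega;B_{0.44})\ge\int_\Omega\dv\zeta_0\ge2\pi a-C\rho .
\]
So outside $B_{0.44}$ the set $\Omega$ has perimeter at most $C\rho$ and area at most $\rho$. We slice by circles. For small $\rho$ there is $r\in(0.45,0.49)$ such that the two traces of $\mathbf 1_\Omega$ on $\partial B_r$ agree, have variation less than $2$, and have integral less than $2\pi r$. These traces must then vanish. Let $v=|\Omega\setminus B_r|\le\rho$. The isoperimetric inequalities in the plane and on $X$ give
\[
 2\pi a\ge\Per(\Omega\cap B_r)+\Per(\Omega\setminus B_r)\ge2\sqrt{\pi(\pi a^2-v)}+\frac{\sqrt v}{C}\ge2\pi a-\frac{2v}{a}+\frac{\sqrt v}{C}.
\]
For small $\rho$ this forces $v=0$. Then $\Omega$ attains equality in the planar isoperimetric inequality, and so it is a disk.
\end{proof}

We fix such a $\rho$, small enough that also $\int c\,\dv\zeta_0\ge2\pi a$ whenever $\|c-\chi_{B_a}\|_{L^1}\le\rho$. Lemma \ref{lem:disk} and compactness in $BV$ show that, for sets $\Omega_j\subset X_j\in\mathcal X$ with area $\pi a^2$ and $\dist(\chi_{\Omega_j})\le\rho$,
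\begin{equation}\label{eq:stability}
 \limsup_j\Per(\Omega_j)\le2\pi a\quad\Longrightarrow\quad\dist(\chi_{\Omega_j})\to0 .
\end{equation}
The next lemma provides an energy barrier around the droplet.

\begin{lem}\label{lem:barrier}
There are $\delta,D_0,\eps_0>0$ with the following property. Let $\eps\le\eps_0$ and $X\in\mathcal X$. Let $c\in H^2(X)$ have mean $m$, with $\dist(c)\le\rho$ and $E[c]\le\sigma(2\pi a+2\delta)$. Then:
\begin{enumerate}[label=\rm(\roman*)]
\item $\dist(c)<\rho$;
\item if $c\in H^3$ and $E[c]\ge\sigma(2\pi a+\delta)$, then $\|\nabla w\|_{L^2}^2\ge D_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\delta\le1$, and suppose that no $D_0,\eps_0$ work for this $\delta$. Take counterexamples $c_j$ with $\eps_j\to0$ and $D_0=1/j$, translated so that the nearest disk is $B_a$. Along a subsequence the tori converge to some $X$, and $c_j\to\chi_\Omega$. Here $|\Omega|=\pi a^2$, $\|\chi_\Omega-\chi_{B_a}\|_{L^1}=\dist(\chi_\Omega)\le\rho$ and $\Per(\Omega)\le2\pi a+2\delta$. If (i) fails along a subsequence, then $\dist(\chi_\Omega)=\rho$. By \eqref{eq:stability}, this is impossible for small $\delta$. So for small $\delta$ we may assume that
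\[
 E[c_j]\ge\sigma(2\pi a+\delta),\qquad\|\nabla w_j\|_{L^2}\to0 .
\]

\emph{Step 1: the limit $j\to\infty$.} Let $e_j$ be the energy density of $c_j$. We have $w_j\nabla c_j=\nabla e_j-\eps_j\dv(\nabla c_j\otimes\nabla c_j)$. Testing with $\zeta_0$ gives $\big|\int c_j\dv(w_j\zeta_0)\big|\le C$. Since $\int c_j\dv\zeta_0\ge2\pi a$ and $\nabla w_j\to0$, the means of $w_j$ are eventually bounded by a constant independent of $\delta$. So, along a subsequence, $w_j$ converges in $H^1$ to a constant $\lambda$ with $|\lambda|\le C$.

Next let $z_j=(1-\eps_j^2\Delta)^{-1}(\eps_j|w_j|)\ge0$. In two dimensions, the Cauchy-Schwarz inequality in Fourier space gives $\|z_j\|_{L^\infty}\le C\|w_j\|_{L^2}$. Since $y^3-y\ge y$ for $y\ge2$, we have $(1-\eps_j^2\Delta)(c_j-z_j)\le0$ on the set $\{c_j>z_j+2\}$. By the maximum principle this set is empty. The same applies to $-c_j$, so $\|c_j\|_{L^\infty}\le C$.

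Theorem \ref{thm:ton} now gives an integral varifold $V$ on $X$, whose weight dominates the perimeter measure of $\Omega$, such that
\begin{equation}\label{eq:varifold}
 2\pi a+\delta\le\|V\|(X)\le2\pi a+2\delta,\qquad\sigma\int\dv_V\zeta\;d\|V\|=2\lambda\int_\Omega\dv\zeta .
\end{equation}
In particular, the generalized curvature of $V$ is bounded by $2|\lambda|/\sigma\le C$.

\emph{Step 2: the limit $\delta\to0$.} If the lemma were false, Step 1 would produce $\Omega_\delta,V_\delta$ along a sequence $\delta\to0$. By \eqref{eq:stability}, $\Omega_\delta\to B_a$. By lower semicontinuity of the perimeter and the mass bound in \eqref{eq:varifold}, $\|V_\delta\|$ converges to arclength on $\partial B_a$, with multiplicity one. The curvatures are uniformly bounded. Hence the monotonicity formula shows that the supports converge to $\partial B_a$ in the Hausdorff distance.

By Allard's regularity theorem \cite{All72}, for small $\delta$ the varifold $V_\delta$ is then a single embedded closed $C^{1,\alpha}$ curve with multiplicity one. This curve contains the reduced boundary of $\Omega_\delta$, so $\Omega_\delta$ is the region it encloses. By the identity in \eqref{eq:varifold}, the curve has constant curvature. It is therefore a circle enclosing the area $\pi a^2$, and its length is $2\pi a$. This contradicts the lower bound in \eqref{eq:varifold}.
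\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $E_1=\sigma(2\pi a+\delta)$, $E_2=\sigma(2\pi a+2\delta)$ and $\kappa_0=\max\{1,2E_2/D_0\}$. We first consider \eqref{eq:ACHE} with parameters $\tilde\eps\le\eps_0$ and $\tilde\kappa\ge\kappa_0$. After decreasing $\eps_0$, we can choose a smooth datum $\tilde c_0$ of mean $m$ with $\dist(\tilde c_0)<\rho$ and energy at most $E_1$. Let $\tilde c$ be the solution and $\tilde E$ its energy. Both $\dist(\tilde c(t))$ and $\tilde E(t)$ are continuous in $t$. Let $t_*$ be the first time at which $\dist(\tilde c)=\rho$ or $\tilde E=E_2$.

For almost every $t<t_*$ with $\tilde E(t)\ge E_1$, estimate \eqref{eq:energy} and Lemma \ref{lem:barrier}(ii) give
\[
 \tilde E'\le-\tilde\kappa D_0+2E_2\le0 .
\]
Hence $\tilde E\le E_1$ up to time $t_*$. If $t_*$ were finite, we would have $\dist(\tilde c(t_*))=\rho$, which Lemma \ref{lem:barrier}(i) excludes. So $\tilde E(t)\le E_1$ for all $t\ge0$, for every realization of the flow.

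Now let $A_1\eps^3\le\kappa\le1$, and set
\[
 N=\big\lceil(\kappa_0/\kappa)^{1/3}\big\rceil\le2(\kappa_0/\kappa)^{1/3},\qquad\tilde\eps=N\eps,\qquad\tilde\kappa=N^3\kappa .
\]
Then $\tilde\kappa\ge\kappa_0$, and $\tilde\eps\le2(\kappa_0/A_1)^{1/3}\le\eps_0$ if $A_1$ is large. Since $u$ is linear in $x$, the function $c(t,x)=\tilde c(t,Nx)$ solves \eqref{eq:ACHE} with parameters $\eps,\kappa$, and it has the required periodicity. Its energy satisfies
\[
 E(t)=N\tilde E(t)\le2\kappa_0^{1/3}E_1\,\Pe^{1/3}.
\]
Finally, $\eps E(t)\le2(\kappa_0/A_1)^{1/3}E_1$. For large $A_1$, estimate \eqref{eq:variance} therefore gives $\|c(t)-m\|_{L^2}^2\ge\frac12(1-m^2)$.
\end{proof}

\end{document}
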